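# The quasi-stationary edge magnetization of Ising chains beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench, spins near an open end of the transverse-field Ising chain (TFIC) settle on a quasi-stationary plateau, which has been proposed as a probe of the quantum phase transition [arXiv:2110.02995]. Away from integrability, the evidence has come from mean-field theory and finite-size numerics. Here we treat the exact dynamics of the semi-infinite chain with a weak next-nearest-neighbor coupling $\Delta$. We prove that, at times of order $1/|\Delta|$, the time-smoothed edge magnetization follows the critical scaling function of the integrable chain, centered at $h=1+3\Delta/2$. The signal is of order $|\Delta|$ and the error is $O(|\Delta|^{5/4})$. The shift of the dynamical critical point is therefore a property of the interacting model. For the integrable chain we also obtain the plateau at every site in closed form.

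## I. Introduction

Quantum phase transitions belong to ground states, which are hard to prepare. Quantum simulators can more easily quench a product state and read out individual spins. It is then important to know which features of a transition survive in the dynamics, and where they occur once integrability is broken.

Iglói and Rieger [3] found that an open boundary interrupts the decay of the magnetization in the TFIC, and computed the resulting quasi-stationary (q.s.) value at the edge. Dağ *et al.* [1] showed that the q.s. regime requires zero modes and used it to detect the quantum critical point (QCP). With a next-nearest-neighbor (n.n.n.) coupling, quench mean-field theory (qMFT) and $t$-DMRG gave a dynamical critical point (DCP) displaced from the QCP. Reference [1] suggested that the displacement at weak coupling comes from the qMFT method. A companion paper [2] obtained a scaling function for the edge spin at $\Delta=0$ and asked whether such scaling holds in the nonintegrable chain beyond qMFT.

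The closest predictions are also of mean-field type. Titum *et al.* [4] studied bulk correlators and found, to first order, $h_{dc}=1+3\Delta/2$ for the DCP and $h_c=1+16\Delta/(3\pi)$ for the QCP. A time-dependent mean-field theory was developed in Ref. [5]. Prethermalization bounds for edge modes [6] do not reach the critical window. Rigorous work on weakly interacting fermions treats mean-field scaling limits [7,8] or bulk dynamics [9].

In this paper we answer the question of Ref. [2] for the edge spin at weak coupling, and prove that its DCP is the one predicted in Ref. [4]. Two difficulties arise. The relevant times are of order $1/|\Delta|$, where the elementary Duhamel estimate is useless. Moreover, the signal is itself of order $\Delta$, so an approximation with error $o(1)$ says nothing.

We count excitations above a Gaussian state, as in Refs. [7,8], and bound odd operators through anticommutators, as in Ref. [10]. The main additional ingredient is a smoothing estimate of Kato type [11] for three fermions. It holds without loss because the Pauli principle suppresses the degenerate scattering configurations.

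Section II states the result. Section III treats the integrable chain, including the plateau at all sites. Section IV proves the result for the nonintegrable chain, and Sec. V concludes. The technical estimates are proved in the appendices.

## II. The quasi-stationary regime in the open TFIC

We consider the semi-infinite chain

$$H=-\sum_{r\ge1}\left(\sigma^z_r\sigma^z_{r+1}+\Delta\,\sigma^z_r\sigma^z_{r+2}+h\,\sigma^x_r\right).\tag{1}$$

The sign of $h$ is immaterial, and we take $h>0$. The initial state is $|\psi_0\rangle=|\uparrow\uparrow\cdots\rangle$, and $C_r(t)=\langle\psi_0|\sigma^z_r(t)|\psi_0\rangle$. Define

$$m=1+\tfrac32\Delta-h,\qquad f(x)=\frac12+\frac12\int_0^{2x}\frac{J_1(y)}{y}\,dy .$$

Here $f$ is the scaling function of Ref. [2], with $f(+\infty)=1$ and $f(-\infty)=0$.

**Theorem.** *Let $w$ be a real Lipschitz function on $[0,\infty)$ that vanishes beyond some $\tau$. There are constants $C,\varepsilon_0>0$, depending only on $w$, such that for $0<\varepsilon\le\varepsilon_0$, $|\Delta|\le\varepsilon$ and $|h-1|\le\varepsilon$,*

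$$\left|\int_0^\infty w(\varepsilon t)\big[C_1(t)-2m f(mt)\big]dt-\frac{w(0)}2\right|\le C\varepsilon^{1/4}.\tag{2}$$

The term $w(0)/2$ is the area under the initial transient. For a window with $w(0)=0$, the time average of $C_1$ equals that of $2mf(mt)$ up to $O(\varepsilon^{5/4})$. The duration $\tau$ is arbitrary.

Throughout, $T=\tau/\varepsilon$ and $\ell=\log(1/\varepsilon)$. The notations $\lesssim$ and $O(\cdot)$ hide constants depending only on $w$.

## III. The integrable TFIC

### A. Quench dynamics in the Majorana basis

Let $\gamma_{2r-1}=\sigma^x_1\cdots\sigma^x_{r-1}\sigma^z_r$ and $\gamma_{2r}=\sigma^x_1\cdots\sigma^x_{r-1}\sigma^y_r$. Then $\sigma^x_r=i\gamma_{2r-1}\gamma_{2r}$ and $\sigma^z_r\sigma^z_{r+1}=i\gamma_{2r}\gamma_{2r+1}$. We write $\gamma(v)=\sum_jv_j\gamma_j$, and $e_j$ for the unit vectors.

A real antisymmetric matrix $X$ defines $H[X]=-\frac i4\sum X_{jk}\gamma_j\gamma_k$, under which $\gamma(v)$ evolves into $\gamma(e^{tX}v)$. Let $S_n$ and $M_n$ be the antisymmetric matrices on $j\ge1$ whose only nonzero upper entries are

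$$(S_n)_{j,j+n}=1,\qquad (M_n)_{j,j+n}=(-1)^j .$$

At $\Delta=0$ we have $H=H[K_h]$ with $K_h=(1+h)S_1+(1-h)M_1$. The critical generator is $K=2S_1$.

We add a spectator Majorana operator $\gamma_0$, on which all generators vanish. Let $\Omega$ be the Fock vacuum of $a_r=(\gamma_{2r}-i\gamma_{2r+1})/2$, $r\ge0$. It satisfies $i\gamma_{2r}\gamma_{2r+1}\Omega=\Omega$ and agrees with $\psi_0$ on even operators. Since $\gamma_1\psi_0=\psi_0$, every odd operator $A$ of the chain obeys

$$\langle A\rangle_{\psi_0}=\tfrac12\langle\{\gamma_1,A\}\rangle_\Omega=\langle i\gamma_0A\rangle_\Omega .\tag{3}$$

Under $H[X]$ the covariance $\Gamma(j,k)=\langle i\gamma_j\gamma_k\rangle$, $j\ne k$, evolves as $\Gamma_t=e^{-tX}\Gamma_0e^{tX}$. On indices $j,k\ge1$, $\Gamma_0$ equals $E=(S_1+M_1)/2$.

### B. Scaling of the edge magnetization

By Eq. (3), $C_1(t)=\langle e_1,e^{tK_h}e_1\rangle$. Its Laplace transform obeys the continued-fraction equation $\hat C^{-1}=z+4h^2/(z+4\hat C)$, so that

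$$\hat C(z)=\frac{4(1-h^2)-z^2+\sqrt{(z^2+4m^2)(z^2+4(1+h)^2)}}{8z},\qquad m=1-h.$$

With $x_+=\max(x,0)$, the spectral measure consists of an atom $(1-h^2)_+$ at zero and the density

$$\rho(\omega)=\tfrac14\sqrt{(4(1+h)^2-\omega^2)_+}\;\rho_\infty(\omega),\qquad \rho_\infty(\omega)=\frac{\sqrt{(\omega^2-4m^2)_+}}{2\pi|\omega|}.\tag{4}$$

Let $|m|\lesssim\varepsilon$ and $\hat w(\omega)=\int_0^\infty w(\varepsilon t)\cos\omega t\,dt$. Then $|\hat w|\lesssim1/\varepsilon$. Integration by parts and Plancherel's theorem give $\|\omega\hat w\|_2\lesssim\varepsilon^{1/2}$, and hence $\|\hat w\|_1\lesssim1$.

Since $|\rho-\rho_\infty|\lesssim\varepsilon+\min(1,\omega^2)$, replacing the spectral measure by $2m_+\delta(\omega)+\rho_\infty$ changes $\int w(\varepsilon t)C_1\,dt$ by $O(\varepsilon^{1/2})$.

The constant $1/2\pi$ in $\rho_\infty$ contributes $w(0)/2$. The cosine transform of the remaining measure has Laplace transform $m/z+(\sqrt{z^2+4m^2}-z)/(2z)$, which is that of $2mf(mt)$. This proves Eq. (2) at $\Delta=0$, with error $O(\varepsilon^{1/2})$.

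### C. The plateau at an arbitrary site

Equation (3) and Wick's theorem give $C_r(t)=\mathrm{Pf}\,[\Gamma_t(x,y)]_{0\le x,y\le2r-1}$. The top row is $\Gamma_t(0,y)=\varphi_t(y)$, where $\varphi_t=e^{-tK_h}e_1$.

The vector $e_1$ is cyclic for $K_h$. By Eq. (4) and the Riemann–Lebesgue lemma, $\varphi_t$ therefore converges entrywise to the projection of $e_1$ on the zero mode. For $h\ge1$ there is no zero mode, so $C_r(t)\to0$ for all $r$. For $h<1$ the normalized zero mode is $v_{2b+1}=\sqrt{1-h^2}\,h^b$, with vanishing even components.

For the other rows, write $K_h=2(hO+E)$ with $O=(S_1-M_1)/2$. Using $O^2=-1$ and $E^2=e_1e_1^T-1$ we find

$$\{K_h,\,E-K_h/4\}=2e_1e_1^T-2(1-h^2).\tag{5}$$

Hence $G=\Gamma_t-K_h/4$ satisfies $\{K_h,G\}=2\varphi_t\varphi_t^T-2(1-h^2)$.

The $(x,x+n)$ entry of this equation expresses $G(x,x+n+1)$ through the preceding entry on the same diagonal and entries on lower diagonals. It thus determines the antisymmetric matrix $G$ by a finite recursion. It follows that $G$ converges entrywise to the unique antisymmetric solution of $\{K_h,G\}=-2(1-h^2)(1-vv^T)$. This solution is $-(1-h^2)K_h^{-1}$, with the inverse taken on $v^\perp$.

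The even–odd block of $K_h/2$ is $D_{ab}=\delta_{ab}-h\delta_{a,b+1}$, with $a\ge1$, $b\ge0$. We have $(DD^T)^{-1}_{aa'}=(h^{|a-a'|}-h^{a+a'})/(1-h^2)$, and so

$$2\Gamma_\infty(2a,2b+1)=\delta_{ab}-h\delta_{a,b+1}+(1-h^2)\big(h^{b-a}\mathbb 1_{b\ge a}-h^{a+b}\big).$$

Entries between indices of equal parity vanish. The Pfaffian is therefore $\det[\Gamma_\infty(2a,2b+1)]_{a,b=0}^{r-1}$, whose top row is $(1-h^2)h^b$.

The term $h^{a+b}$ is proportional to the top row and drops out. Now subtract from each column $h$ times its original left neighbor. This leaves $1-h^2$ times a tridiagonal determinant of size $r-1$, with diagonal $1$ and off-diagonal $-h/2$. Thus, for $h<1$,

$$C_r^{qs}=\sqrt{1-h^2}\,\big(\lambda_+^r-\lambda_-^r\big),\qquad\lambda_\pm=\tfrac12\big(1\pm\sqrt{1-h^2}\big).\tag{6}$$

The zero mode is thus sufficient, as well as necessary, for a plateau at every site. The decay length is $-1/\log\lambda_+$, and $C_r^{qs}\simeq2^{2-r}r\,(1-h)$ near the QCP.

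## IV. The nonintegrable TFIC with next-nearest-neighbor coupling

### A. qMFT as a reference dynamics

The n.n.n. term is $\Delta\sum_xV_x$, with $V_x=\gamma_x\gamma_{x+1}\gamma_{x+2}\gamma_{x+3}$ and $x=2,4,\dots$ At the integrable QCP the local covariance relaxes to $K/4$. Decoupling $V_x$ with this covariance gives

$$V_x^{mf}=-\tfrac i2(\gamma_x\gamma_{x+1}+\gamma_{x+2}\gamma_{x+3}+\gamma_x\gamma_{x+3}).$$

Hence, exactly, $H=H[K_{mf}]+\Delta\sum_x(V_x-V_x^{mf})$, where

$$K_{mf}=K_c+M+b,$$

$$K_c=(1+h+\Delta)S_1+\tfrac\Delta2(S_1^3+3S_1),\qquad M=(1-h+\Delta)M_1+\tfrac\Delta2M_3 .$$

The letter $b$ stands for a *boundary matrix*, meaning one with $O(\varepsilon)$ entries confined to a bounded number of initial indices. We used that $S_1^3+3S_1=S_3$ away from the boundary.

Let $L=\lceil cT\rceil$ with a large absolute constant $c$. By the Lieb–Robinson bound [12], a bounded finite-range change of $H$ beyond Majorana index $L$ alters $C_1(t)$, $t\le T$, by an amount exponentially small in $L$. We may therefore replace $H$ by

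$$H[K_*]+\Delta\sum_{x\le L}(V_x-V_x^{mf}),\qquad K_*=K_c+\chi M\chi+b .$$

The cutoff $\chi_j$ equals $1$ for $j\le2L$ and falls linearly to $0$ at $j=3L$. Note that $\|K_*-K\|\lesssim\varepsilon$.

Put $U_t=e^{tK_*}$ and $\Gamma_t=U_{-t}\Gamma_0U_t$. We pass to the interaction picture, in which $\gamma_j(t)=\gamma(U_te_j)$, and normal order with respect to $\Omega$. Up to a constant, the perturbation is

$$\mathcal V_t=\Delta\sum_{x\le L}:\!V_x(t)\!:+\,Q_t .$$

The quadratic part $Q_t$ comes from the mismatch between $\Gamma_t$ and $K/4$, which we measure by

$$\delta_t^2=\sum_{x=1}^{L+3}\sum_{n=1}^3(\Gamma_t-K/4)(x,x+n)^2 .$$

Let $i\dot{\mathcal U}_t=\mathcal V_t\mathcal U_t$ with $\mathcal U_0=1$, and $\xi_t=\mathcal U_t\Omega$. We write $\widehat A_t=\mathcal U_t^*A_t\mathcal U_t$.

For a real antisymmetric tensor $F$ with two or three indices, set $:\!F\!:\,=i\sum F_{jk\cdots}:\!\gamma_j\gamma_k\cdots\!:$. The norm $\|F\|$ is the Hilbert–Schmidt norm, and $U_t$ acts on every index. For a family of vectors $v_s$ we define

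$$X_s(v):=i[\mathcal V_s,\gamma(U_sv_s)]=\Delta:\!U_sW(v_s)\!:+\,\gamma(U_sD_sv_s).\tag{7}$$

The tensor $W(v)$ is linear in $v$. It is a sum of four terms $\sum_xc_x\,e_{x+n_1}\wedge e_{x+n_2}\wedge e_{x+n_3}$, with $0\le n_1<n_2<n_3\le3$ and $\|c\|\lesssim\|Pv\|$, where $P$ projects on $j\le L+3$. The matrix $D_s$ is banded, with $\|D_s\|_{HS}\lesssim\varepsilon\delta_s$. In particular, $\|D_sv\|\lesssim\varepsilon\delta_s\|v\|_\infty$.

We use four estimates. In them, $I\subset[0,T]$ is an interval, $\mathcal N=\sum a_r^*a_r$, and $n(\xi)=\|(\mathcal N+1)^{1/2}\xi\|$.

*Edge smoothing (Appendix A).* If $X$ is real antisymmetric, $\|X-K\|\lesssim\varepsilon$, and $j$ is bounded, then

$$\int_{-T}^T\langle e_j,e^{sX}v\rangle^2ds\lesssim\|v\|^2,\qquad\Big\|\int_{-T}^Tc_s\otimes e^{sX}e_j\,ds\Big\|^2\lesssim\int\|c_s\|^2ds .\tag{8}$$

Here $c_s$ takes values in any Hilbert space.

*Three-fermion smoothing (Appendix A).*

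$$\Big\|\int_IU_sW(v_s)\,ds\Big\|^2\lesssim\int_I\|Pv_s\|^2ds .\tag{9}$$

*Relaxation of the mean fields (Appendix B).*

$$\int_0^T\delta_s\,ds\lesssim\varepsilon^{-1/2}\ell .\tag{10}$$

*Fock-space bounds (Appendix C).*

$$\|:\!F\!:\xi\|\lesssim\|F\|\,n(\xi),\qquad\|[\mathcal V_s,:\!F\!:]\,\xi\|\lesssim\varepsilon(1+\delta_s)\|F\|\,n(\xi).\tag{11}$$

### B. The number of excitations

Let $F_s$ vanish at the left end of $I$, and set $n_I=\sup_In(\xi_s)$. Integrate the identity

$$\tfrac d{ds}\big(\mathcal U_s^*:\!F_s\!:\xi_s\big)=\mathcal U_s^*\big(:\!\dot F_s\!:+\,i[\mathcal V_s,:\!F_s\!:]\big)\xi_s$$

and use Eqs. (10) and (11). This gives

$$\Big\|\int_I\mathcal U_s^*:\!\dot F_s\!:\xi_s\,ds\Big\|\lesssim n_I\sup_I\|F_s\| .\tag{12}$$

Together with Eqs. (7) and (9), it yields

$$\Big\|\int_I\widehat X_s(v)\Omega\,ds\Big\|\lesssim\varepsilon\,n_I\Big(\int_I\|Pv_s\|^2ds\Big)^{1/2}+\int_I\|D_sv_s\|\,ds .\tag{13}$$

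The quantity $n_I$ is finite, because $\mathcal V_s$ is bounded and changes $\mathcal N$ by at most four. To bound it, note that $\langle\mathcal N\rangle_{\xi_t}=\sum_r\|\mathcal U_t^*a_r\mathcal U_t\Omega\|^2$. The time derivative of $\mathcal U_s^*\gamma_j\mathcal U_s$ is $\widehat X_s(v)$ with $v_s=U_{-s}e_j$.

Apply Eq. (13) for each $j$ and take the $\ell^2$ norm in $j$. We have $\sum_j\|PU_{-s}e_j\|^2\lesssim L$, and Minkowski's inequality bounds the last term by $\int\|D_s\|_{HS}\,ds$. If $s_0$ is the left end of $I$, we obtain

$$n_I\le n(\xi_{s_0})+C\varepsilon(L|I|)^{1/2}n_I+C\varepsilon^{1/2}\ell .$$

When $\varepsilon|I|$ is a sufficiently small constant, the middle term is at most $n_I/2$. A bounded number of such intervals covers $[0,T]$, so

$$\sup_{t\le T}n(\xi_t)\lesssim1.\tag{14}$$

The light cone contains of order $1/\varepsilon$ sites, but only $O(1)$ excitations above the Gaussian state.

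### C. Corrections to qMFT

Define $\varphi_s=U_{-s}e_1$ and $g_s=\int_s^Tw(\varepsilon t)U_{t-s}e_1\,dt$, and write $(\nabla g)_j=g_{j+2}-g_j$. Then

$$\|g_s\|\lesssim\varepsilon^{-1/2},\qquad\|\dot g_s\|\lesssim\varepsilon^{1/2},\qquad\|\nabla g_s\|\lesssim\varepsilon^{1/2},\qquad\|g_s\|_\infty\lesssim1.\tag{15}$$

The first two bounds follow from Eq. (8), since $\dot g_s=\varepsilon\int_s^Tw'(\varepsilon t)U_{t-s}e_1dt$. The third follows from $K_*g_s=-w(\varepsilon s)e_1-\dot g_s$ and $(Kg)_{j+1}=2(\nabla g)_j$. The last follows from $g_j^2\le2\|g\|\|\nabla g\|$.

Differentiating $\mathcal U_s^*\gamma(U_sg_s)\mathcal U_s$ and $\mathcal U_s^*\gamma_1\mathcal U_s$ gives two exact identities:

$$\int_0^Tw(\varepsilon t)\sigma_1^z(t)\,dt=\gamma(g_0)+\int_0^T\widehat X_s(g)\,ds,\qquad\gamma_1=\mathcal U_s^*\gamma_1\mathcal U_s-\int_0^s\widehat X_u(\varphi)\,du .$$

Inserting both into Eq. (3), we find

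$$\int_0^Tw(\varepsilon t)C_1(t)\,dt=g_0(1)+\mathcal E_1-\mathcal E_2,\tag{16}$$

$$\mathcal E_1=\frac12\int_0^T\langle\{\gamma_1,X_s(g)\}\rangle_{\xi_s}ds,\qquad\mathcal E_2=\mathrm{Re}\iint_{0<u<s<T}\big\langle\widehat X_u(\varphi)\Omega,\widehat X_s(g)\Omega\big\rangle\,du\,ds .$$

The first term in Eq. (16) is the qMFT prediction. We now show that the other two are small.

*The term $\mathcal E_1$.* Let $F_s=\int_0^sU_uW(g_u)\,du$. Then

$$\tfrac12\{\gamma_1,X_s(g)\}=3\Delta:\!\dot F_s(1,\cdot,\cdot)\!:+\,\langle\varphi_s,D_sg_s\rangle .$$

By Eqs. (10) and (15), the scalar term integrates to $O(\varepsilon^{1/2}\ell)$. By Eqs. (12) and (14), the other term contributes $O(\varepsilon\sup_s\|F_s(1,\cdot,\cdot)\|)$.

Let $\mathbf K$ be the sum of $K$ acting on each of the three indices, and define $\mathbf K_*$ likewise. The adjacency matrix $B$ of the half-line has $\|B\|\le2$ and satisfies

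$$[K,B]=4e_1e_1^T.\tag{17}$$

Letting $B$ act on the first index gives $4\|F(1,\cdot,\cdot)\|^2=\langle F,[\mathbf K,B]F\rangle\le4\|F\|\|\mathbf KF\|$.

Equations (9) and (15) give $\|F_s\|\lesssim1/\varepsilon$. Integration by parts gives

$$\mathbf K_*F_s=U_sW(g_s)-W(g_0)-\int_0^sU_uW(\dot g_u)\,du ,$$

which has norm $O(\varepsilon^{-1/2})$ by the same equations. Since $\|\mathbf K-\mathbf K_*\|\lesssim\varepsilon$, the same bound holds for $\mathbf KF_s$. Hence $\|F_s(1,\cdot,\cdot)\|\lesssim\varepsilon^{-3/4}$ and

$$|\mathcal E_1|\lesssim\varepsilon^{1/4}.\tag{18}$$

*The term $\mathcal E_2$.* We remove the time ordering by dyadic decomposition, as in Ref. [13]. Bisect $[0,T]$ repeatedly until the intervals are shorter than $\varepsilon^{1/2}$, which takes $O(\ell)$ levels. The region $u<s$ splits into squares $I\times I'$, with $I,I'$ the two halves of a bisected interval, and small triangles along the diagonal.

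On each square the integral factorizes. At any one level, Eqs. (10) and (13)–(15) give

$$\sum_I\Big\|\int_I\widehat X_u(\varphi)\Omega\,du\Big\|^2\lesssim\varepsilon\ell^2,\qquad\sum_{I'}\Big\|\int_{I'}\widehat X_s(g)\Omega\,ds\Big\|^2\lesssim1 .$$

By the Cauchy–Schwarz inequality, each level contributes $O(\varepsilon^{1/2}\ell)$.

The triangles have total area $O(\varepsilon^{-1/2})$. Both vectors in the integrand have norm $O(\varepsilon^{1/2})$, by Eq. (11) and the trivial bound $\delta_s\lesssim L^{1/2}$. The triangles thus contribute $O(\varepsilon^{1/2})$, and

$$|\mathcal E_2|\lesssim\varepsilon^{1/2}\ell^2.\tag{19}$$

### D. Detection of the DCP

It remains to evaluate $g_0(1)=\int w(\varepsilon t)\langle e_1,U_te_1\rangle dt$. The banded matrices $K_*$ and $K_{mf}$ agree throughout the light cone, so we may replace $U_t$ by $e^{tK_{mf}}$ with an exponentially small error.

We compare with the integrable chain at field $\mu=1-m$. The generators differ by

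$$K_{mf}-K_\mu=\tfrac\Delta2(5S_1+S_3+M_3-M_1)+b .$$

Let $g^\mu_s$ be defined like $g_s$, with $K_\mu$ in place of $K_*$. It also satisfies Eq. (15).

Away from the boundary, each of $S_1$, $S_3$ and $M_3-M_1$ acts only through $\nabla$. Therefore $(K_{mf}-K_\mu)g_s^\mu$ is a vector of norm $O(\varepsilon^{3/2})$, plus $O(\varepsilon)$ entries at a bounded number of initial indices. Duhamel's formula and Eq. (8) give

$$\int_0^Tw(\varepsilon t)\big\langle e_1,(e^{tK_{mf}}-e^{tK_\mu})e_1\big\rangle dt=\int_0^T\big\langle e^{-sK_{mf}}e_1,(K_{mf}-K_\mu)g_s^\mu\big\rangle ds=O(\varepsilon^{1/2}).$$

Section III B evaluates the integral for $K_\mu$. Combining it with Eqs. (16), (18) and (19) proves the theorem. ∎

To read off the DCP, choose a weight with $w(0)=0$ and $\int w=1$. Define the dynamical order parameter $\bar C_1=t_l^{-1}\int w(t/t_l)C_1(t)\,dt$, and set $h=1+\kappa\Delta$ and $t_l=\theta/\Delta$. Equation (2) gives

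$$\lim_{\Delta\downarrow0}\frac{\bar C_1}{\Delta}=(3-2\kappa)\int_0^\infty w(u)\,f\big((\tfrac32-\kappa)\theta u\big)\,du\ \xrightarrow{\ \theta\to\infty\ }\ (3-2\kappa)_+ .\tag{20}$$

The order profile has a kink exactly at $\kappa=3/2$. The curves for all finite $\theta$ also vanish there.

The first-order QCP of Ref. [4], which we quote without rederiving it, is at $\kappa=16/(3\pi)\approx1.70$. Between these two values the ground state is ordered, but the edge spin has no plateau. For orientation, at $\Delta=0.1$ the first-order values are $h_{dc}=1.150$ and $h_c=1.170$, while Ref. [1] reports $1.144$ and $1.163$.

## V. Conclusions and Outlook

We have shown that the critical scaling of the edge magnetization holds for the exact dynamics of the weakly nonintegrable TFIC, with a scaling function that tends to the integrable one as $\Delta\to0$. The DCP lies at $1+3\Delta/2$ to first order. Its displacement is caused neither by the mean-field approximation nor by finite size. For the integrable chain, Eq. (6) gives the plateau at every site.

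The interacting result concerns the edge spin, the polarized initial state, and smoothed averages over times of order $1/|\Delta|$. It does not assert an infinite lifetime for the plateau, and we do not expect the exponent $1/4$ to be optimal. Sites $r>1$ at $\Delta\neq0$, strong coupling, and the kinetic time scale $1/\Delta^2$ remain open.

## Appendix A: Smoothing estimates

*Proof of Eq. (8).* For $v_s=e^{sX}v$, Eq. (17) gives

$$\tfrac d{ds}\langle v_s,Bv_s\rangle=-4v_s(1)^2+O(\varepsilon)\|v\|^2 .$$

Integration proves the first bound for $j=1$. For bounded $j$, the vector $e_j$ is a polynomial in $K$ applied to $e_1$. Replacing $K$ by $X$ in this polynomial costs $O(\varepsilon)$ in norm, and the new polynomial commutes with $e^{sX}$. This proves the first bound in general. The second is its dual, applied to each component of $c_s$.

*Method of images.* On $\ell^2(\mathbb Z)$, the reflection $(Rv)_j=-(-1)^jv_{-j}$ commutes with the translation-invariant version $\tilde K$ of $K$. For $v$ supported on $j\ge1$, the vector $e^{sK}v$ is the restriction of $(1+R)e^{s\tilde K}v$ to $j\ge1$. The Fourier symbol of $\tilde K$ is $4i\sin k$.

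*Proof of Eq. (9).* Write $U_s=(U_se^{-sK})e^{sK}$. The first factor is orthogonal and has derivative $O(\varepsilon)$. One integration by parts therefore reduces the claim to the same claim for $e^{sK}$, on subintervals of $I$. By images it suffices to treat $e^{s\tilde K}$.

Consider one of the four terms in $W$, and set $z_j=e^{ik_j}$. The Fourier transform of its time integral is a constant times

$$\tilde c(p,\omega)\,\det\big[z_j^{-n_l}\big]_{j,l=1}^3,\qquad p=k_1+k_2+k_3,\qquad\omega=4\sum_j\sin k_j .$$

Here $\tilde c$ is the space-time Fourier transform of $c_x(s)\mathbb 1_I(s)$. The determinant is divisible by the Vandermonde factor $\mathcal D=\prod_{j<l}(z_j-z_l)$, so its modulus is $O(|\mathcal D|)$. By Plancherel's theorem, it is enough to show that the image of $|\mathcal D|^2d^3k$ under $k\mapsto(p,\omega)$ has bounded density.

Let $\zeta=z_1+z_2+z_3$. Since

$$\prod_j(z-z_j)=z^3-\zeta z^2+e^{ip}\bar\zeta z-e^{ip},$$

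the map $k\mapsto(p,\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta)$ is at most six-to-one. Its Jacobian has rows $(1)$, $(-\sin k_j)$, $(\cos k_j)$, and modulus $|\mathcal D|/2$. The image density is thus at most $12\max|\mathcal D|$, and it is supported on $|\zeta|\le3$. Integrating out $\mathrm{Re}\,\zeta$ and using $\omega=4\,\mathrm{Im}\,\zeta$ completes the proof.

## Appendix B: Relaxation of the mean fields

Let $U_s^c=e^{sK_c}$ and $\Gamma_s^c=U^c_{-s}\Gamma_0U^c_s$. We bound separately the contributions of $\Gamma_s-\Gamma_s^c$ and $\Gamma_s^c-K/4$ to $\delta_s$.

*The mass term.* Put $Z_s=U_s-U_s^c$ and $M_*=K_*-K_c$. Duhamel's formula, and differentiation of its integrand, give

$$Z_s=\int_0^sU^c_{s-u}M_*U_u\,du,$$

$$2K_cZ_s=U_s^cM_*-M_*U_s+\int_0^sU^c_{s-u}\big(\{K_c,M_*\}+M_*^2\big)U_u\,du .\tag{B1}$$

For $\eta=2\varepsilon,4\varepsilon,\dots$, let $\Pi_\eta$ be the spectral projection of $|K|$ on $(\eta/2,\eta]$. Let $\Pi_\varepsilon$ project on $[0,\varepsilon]$. There are $O(\ell)$ nonzero projections, and they commute with $K_c$.

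By images, $\|\Pi_\eta e_x\|^2\lesssim\eta$ uniformly in $x$. A banded matrix $Y$ with $O(L)$ nonzero columns and entries at most $y$ therefore has $\|\Pi_\eta Y\|_{HS}\lesssim y(\eta L)^{1/2}$. In particular, $\|\Pi_\eta M_*\|_{HS}\lesssim(\varepsilon\eta)^{1/2}$, and the first formula gives $\|\Pi_\varepsilon Z_s\|_{HS}\lesssim1$.

Away from the boundary, $S_1$ and $S_3$ anticommute with $M_1$ and $M_3$. Also, $\chi$ has slope $O(\varepsilon)$. Hence $\{K_c,M_*\}+M_*^2$ is a boundary matrix plus a banded matrix with $O(L)$ nonzero columns and entries $O(\varepsilon^2)$.

Apply $\Pi_\eta$ to Eq. (B1). The banded part of the integral has Hilbert–Schmidt norm $O(T\varepsilon^2(\eta L)^{1/2})$. The boundary part has norm $O(\varepsilon(T\eta)^{1/2})$, by the second bound in Eq. (8). Every term is thus $O((\varepsilon\eta)^{1/2})$. Since $|K_c|\gtrsim\eta$ on the shells with $\eta>\varepsilon$, we obtain for all $\eta$ and $|s|\le T$

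$$\|\Pi_\eta Z_s\|_{HS}\lesssim(\varepsilon/\eta)^{1/2}.$$

For any matrix $Y$ of norm at most one and fixed $n$, it follows that

$$\sum_x|(\Pi_\eta Z_sY)(x,x+n)|^2\le\sup_x\|\Pi_\eta e_x\|^2\,\|\Pi_\eta Z_s\|_{HS}^2\lesssim\varepsilon .$$

Finally, $\Gamma_s-\Gamma_s^c=Z_{-s}\Gamma_0U_s-(Z_{-s}\Gamma_0U_s^c)^T$. Summing over shells, this difference contributes $O(\varepsilon^{1/2}\ell)$ to $\delta_s$.

*The critical evolution.* Let $G=\Gamma^c_s-K/4$ on indices $\ge1$, and $\phi=U^c_{-s}e_1$. Because $K_c$ commutes with $K$, Eq. (5) at $h=1$ gives $\{S_1,G\}=\phi\phi^T$. Extend $\phi$ and $G$ to $\mathbb Z$ so that they are $R$-invariant in each index. The equation then holds on $\mathbb Z$.

Set $d_n(x)=G(x,x+n)$ and $\beta_n(x)=d_{n-1}(x+1)-d_{n+1}(x)$. Then

$$\beta_0=-2d_1,\qquad\beta_1=-d_2,\qquad\beta_2(x)=d_1(x+1)-d_3(x),$$

so it suffices to bound $\beta_0,\beta_1,\beta_2$.

The equation for $G$ reads $\beta_n(x)+\beta_n(x-1)=\phi_x\phi_{x+n}$. Reflection and antisymmetry give $\beta_n(-x-n-1)=(-1)^n\beta_n(x)$. The alternating sum therefore telescopes:

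$$2(-1)^x\beta_n(x)=\sum_{y=-x-n}^x(-1)^y\phi_y\phi_{y+n}=\int_{-\pi}^\pi\frac{dq}{2\pi}\,\hat a(\pi+q)\,\frac{e^{iq(x+1)}-e^{-iq(x+n)}}{e^{iq}-1}.\tag{B2}$$

Here $\hat a$ is the Fourier transform of $\phi_y\phi_{y+n}$.

The transform of $\phi$ is $2\cos k\,e^{-4is\sin k}$ times a periodic function with bounded $C^1$ norm, because $\varepsilon s\le\tau$. Writing the two momenta as $p/2\pm\vartheta$ gives

$$\hat a(p)=\int_0^{2\pi}\big(\cos^2\tfrac p2-\sin^2\vartheta\big)\,e^{-8is\sin(p/2)\cos\vartheta}\,\psi(\vartheta)\,d\vartheta,\qquad\|\psi\|_{C^1}\lesssim1 .$$

Van der Corput's lemma [14] states that $|\int e^{i\Lambda\cos\vartheta}\psi\,d\vartheta|\lesssim(1+|\Lambda|)^{-1/2}\|\psi\|_{C^1}$. Use it for the first term, and integrate the second by parts once. With $\lambda=1+s|\sin(p/2)|$,

$$|\hat a(p)|\lesssim\lambda^{-1/2}\cos^2\tfrac p2+\lambda^{-1}.$$

For $x\lesssim L$, the region $|q|\le1/L$ in Eq. (B2) contributes $O(1/(1+s))$ to each $\beta_n(x)$. On the remaining region, Parseval's identity bounds the sum of squares over $x$ by a constant times

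$$\int_{|q|>1/L}\frac{|\hat a(\pi+q)|^2}{q^2}\,dq\lesssim\frac{\log(2+s)}{1+s}+\frac L{(1+s)^2}.$$

Altogether,

$$\delta_s\lesssim\frac{L^{1/2}}{1+s}+\Big(\frac{\log(2+s)}{1+s}\Big)^{1/2}+\varepsilon^{1/2}\ell .$$

Integration over $[0,T]$ gives Eq. (10).

## Appendix C: Fock-space bounds

Fix $s$ and use the $\gamma_j(s)$ as the Majorana basis, denoted again by $\gamma_j$. This preserves Hilbert–Schmidt norms and makes $V=\sum_x:\!V_x(s)\!:$ local. It suffices to treat finitely supported tensors and pass to the limit.

Write $\gamma_j=\alpha_j+\alpha_j^*$ with $\alpha_j\Omega=0$. Then $\sum_j\alpha_j^*\alpha_j=2\mathcal N$, and $\alpha_j^*-\alpha_j=i\gamma(Je_j)$ with $J$ orthogonal. Let $\partial_j$ be the graded commutator with $\gamma_j/2$. It deletes $\gamma_j$, with a sign, from ordinary and normal-ordered monomials alike. For a finite set $I$ of indices, $\partial_I$ denotes the corresponding product.

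*A Cauchy–Schwarz bound.* If the operators $B_l$ change $\mathcal N$ by at most three, then

$$\Big\|\sum_lB_l\alpha_l\xi\Big\|+\Big\|\sum_l\alpha_l^*B_l\xi\Big\|\lesssim\Big(\sum_l\|B_l\|^2\Big)^{1/2}n(\xi).\tag{C1}$$

The first term is bounded by the Cauchy–Schwarz inequality. For the second, split $\sum B_l^*\alpha_l$ into its finitely many components with a fixed change of $\mathcal N$. Each obeys the first bound, by averaging over conjugation with $e^{i\vartheta\mathcal N}$. Now take adjoints.

*Two indices.* Since $:\!\gamma_j\gamma_l\!:\,=\gamma_j\alpha_l-\alpha_l^*\gamma_j$, Eq. (C1) gives $\|:\!G\!:\xi\|\lesssim\|G\|n(\xi)$.

For the commutator, put $O_j=\partial_jV$ and $B_l=\sum_jG_{jl}O_j$. The operators $iO_j$ are bounded, Hermitian, odd and local, so distant ones anticommute. Squaring $B_l$ then gives $\|B_l\|^2\lesssim\sum_jG_{jl}^2$. Moreover,

$$[V,:\!G\!:]=-2i\sum_l(B_l\gamma_l-\gamma_lB_l)=-2i\sum_l\big(2B_l\alpha_l-2\alpha_l^*B_l+i\{B_l,\gamma(Je_l)\}\big).$$

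Equation (C1) covers the first two terms. The last is proportional to $\sum_{j,k}(GJ^T)_{jk}\,\partial_kO_j$. Here $\partial_kO_j$ is a local normal-ordered quadratic operator that vanishes for $|j-k|>3$. The sum is therefore a normal-ordered quadratic operator whose tensor has norm $O(\|G\|)$. Hence

$$\|[V,:\!G\!:]\xi\|\lesssim\|G\|\,n(\xi).\tag{C2}$$

*Odd operators.* Let $Y=\sum_Sy_S\gamma_S$ be odd and Hermitian, where the $\gamma_S$ are ordered monomials. We have $\partial_I\gamma_S=\gamma_I^*\gamma_S$ if $I\subset S$, and zero otherwise. Inclusion–exclusion gives

$$\sum_I(-1)^{|I|}(\partial_IY)^*(\partial_IY)=\sum_{S\cap S'=\emptyset}y_Sy_{S'}\gamma_S\gamma_{S'}=0,$$

because disjoint odd monomials anticommute. The term $I=\emptyset$ is $Y^2$, so

$$\|Y\xi\|^2\le\sum_{|I|\text{ odd}}\|(\partial_IY)\xi\|^2.\tag{C3}$$

*Three indices.* The derivatives of $:\!F\!:$ have degree at most two. The bound for two indices therefore gives

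$$\sum_{I\ne\emptyset}\|(\partial_I:\!F\!:)\xi\|^2\lesssim\|F\|^2n(\xi)^2.\tag{C4}$$

With Eq. (C3), this proves the first bound in Eq. (11).

Next apply Eq. (C3) to $Y=i[V,:\!F\!:]$, which has degree at most five. By the Leibniz rule, $\partial_IY$ is a sum of graded commutators of $\partial_{I_1}V$ with $\partial_{I_2}:\!F\!:$, over splittings $I=I_1\sqcup I_2$.

Terms with $I_1=\emptyset$ survive only for $|I|=1$. By Eq. (C2), their squared norms sum to $O(\|F\|^2n(\xi)^2)$.

If $I_1\ne\emptyset$, then $\partial_{I_1}V$ is a bounded polynomial in at most seven consecutive Majorana operators. Its graded commutator with any operator $A$ has the form $\sum_{I_3}B_{I_3}\partial_{I_3}A$. Here the $B_{I_3}$ are bounded, and $I_3$ runs over nonempty subsets of those seven indices. By locality, each nonzero derivative of $:\!F\!:$ arises in only a bounded number of ways. Equation (C4) then bounds these terms too, and so $\|[V,:\!F\!:]\xi\|\lesssim\|F\|n(\xi)$.

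*The quadratic perturbation.* By Wick's theorem, $[Q_s,:\!F\!:]$ is a sum of terms with one or two contractions. They have degree at most three and tensors of norm $O(\|D_s\|_{HS}\|F\|)=O(\varepsilon\delta_s\|F\|)$. The first bound in Eq. (11) applies to their real and imaginary parts. This completes the proof of Eq. (11).
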